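\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{fact}[lem]{Fact}
\newtheorem*{thmnonumber}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\title{Universal Automorphism Groups via Independent Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M\"uller's theorem: if a Fra\"iss\'e structure $M$
carries a stationary independence relation, then the automorphism group of
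each substructure of $M$ embeds continuously into $\Aut(M)$. The proof
replaces the tower of amalgams by a single recursion which assigns elements
of $M$ to formal terms.
\end{abstract}

\section{Introduction}

Every countable graph can be placed inside the Rado graph in such a way that
all its automorphisms extend, compatibly with composition \cite{Hen71}.
Building on Kat\v{e}tov's work \cite{Kat88}, Uspenskij \cite{Usp90} proved the
same for separable metric spaces inside Urysohn's space. Jaligot \cite{Jal07}
raised the question whether the automorphism group of a homogeneous structure
always contains copies of the automorphism groups of its substructures. It
need not, even in a finite relational language \cite{KS20}. M\"uller
\cite{Mul16} showed that it does in the presence of a stationary independence
relation in the sense of Tent and Ziegler \cite{TZ13}, which generalizes the
case of free amalgamation \cite{BM13}.

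M\"uller's proof extends independence to infinite base sets, constructs
amalgams of finitely supported extensions over such sets, and checks that
these amalgams are unique, commutative and associative. Automorphisms are
then glued along infinite amalgams and lifted through a tower of them.
Kwiatkowska, Sullivan and Winkel \cite{KSW25} recover the theorem by
translating independence into an amalgamation operator and deriving from it a
Kat\v{e}tov functor. In their approach, the passage to infinite structures
and the tower are supplied by the theory of Kubi\'s and Ma\v{s}ulovi\'c
\cite{KM17}. See \cite{SW26} for a recent account of the subject.

We start from the group action instead. Given a substructure $X$, we form
terms over $X$, with one function symbol for each type. The group $\Aut(X)$
acts continuously on these terms by substitution. We then go through the
terms once and give each a value in $M$, independent from the earlier values.
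Two short inductions show that substitution preserves the types of the
values, and the values form a copy of $M$. No amalgam or direct limit has to
be constructed, and independence is only applied to finite subsets of $M$.
This yields the following (Theorem~\ref{main}).

\begin{thmnonumber}
Let $M$ be a Fra\"iss\'e structure with a (local) stationary independence
relation, and let $X$ be any structure embeddable into $M$. Then there are an
embedding $e\colon X\to M$ and an embedding of topological groups
$\Aut(X)\to\Aut(M)$, $g\mapsto\hat g$, such that $\hat g\circ e=e\circ g$ for
all $g\in\Aut(X)$.
\end{thmnonumber}

Automorphism groups carry the topology of pointwise convergence. The language
may contain function symbols, and $M$ need not be locally finite. Thus the
statement contains the main theorem of \cite{Mul16}.

Several ingredients are borrowed. Realizing each type over a finite set
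independently from everything else is the idea of \cite{Mul16}, and the
nesting depth of our terms plays the role of the level in her tower. The
usefulness of realizing an extension several times, with labels, is stressed
in \cite{KSW25}. Obtaining automorphisms by substitution in Skolem terms goes
back to Ehrenfeucht and Mostowski \cite{EM56}. Lemma~\ref{order} is a version
of the passage from the ordered to the local Markov property of a directed
acyclic graph, known from the theory of Bayesian networks \cite{VP88,LDLL90}.
Our contribution is the observation that together these make the amalgamation
machinery unnecessary. Everything the argument uses is proved below.

\section{Preliminaries}

A \emph{Fra\"iss\'e structure} is a countable structure $M$ such that every
isomorphism between finitely generated substructures is induced by an
automorphism of $M$. We fix such an $M$. Tuples are finite, and juxtaposition
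denotes union of sets or concatenation of tuples. Where a set is expected, a
tuple stands for the set of its entries. Maps are applied to tuples entrywise.

For tuples $a,b$ in $M$ we write $a\equiv b$ if some automorphism of $M$ sends
$a$ to $b$. By homogeneity, this means that $a$ and $b$ satisfy the same
quantifier-free formulas. We write $a\equiv_C b$ if the automorphism can be
chosen to fix $C$ pointwise. Copies of $M$ are recognized by the usual
back-and-forth argument.

\begin{fact}\label{copy}
Let $N$ be a nonempty subset of $M$. Assume that for every nonempty tuple $c$
in $N$ and every $b\in M$ there is $b'\in N$ with $b'\equiv_c b$. Then $N$ is
a substructure isomorphic to $M$.
\end{fact}

\begin{proof}
If $b$ lies in the substructure generated by $c$, then $b'=b$. So $N$ is a
substructure. Consider the pairs of nonempty tuples $c$ in $N$ and $d$ in $M$
with $h(c)=d$ for some $h\in\Aut(M)$. Such a pair can be extended by any
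$a\in N$, which we match with $h(a)$. It can also be extended by any $b\in M$,
which we match with some $a\in N$ satisfying $a\equiv_c h^{-1}(b)$. Starting
from a pair $(c,c)$ and alternating these steps along enumerations of $N$ and
$M$, we obtain an isomorphism.
\end{proof}

\section{Stationary Independence}

\begin{defi}[\cite{TZ13,Mul16}]
A relation $A\ind_C B$ between finite subsets of $M$ is a \emph{stationary
independence relation} if the following hold for all finite sets $A,B,C,D$
and tuples $a,a'$.
\begin{enumerate}[label=SIR\arabic*,leftmargin=*]
\item (Invariance) $A\ind_C B$ implies $h(A)\ind_{h(C)}h(B)$ for
$h\in\Aut(M)$.
\item (Symmetry) $A\ind_C B$ implies $B\ind_C A$.
\item (Monotonicity) $A\ind_C BD$ implies $A\ind_C B$ and $A\ind_{BC}D$.
\item (Existence) There is $a^*\equiv_C a$ with $a^*\ind_C B$.
\item (Stationarity) If $a\equiv_C a'$, $a\ind_C B$ and $a'\ind_C B$, then
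$a\equiv_{BC}a'$.
\end{enumerate}
For a \emph{local} stationary independence relation, only nonempty bases $C$
are considered.
\end{defi}

In \cite{Mul16} the axioms are phrased for finitely generated substructures.
Letting each finite set stand for the substructure it generates gives the form
above. Any stationary independence relation restricts to a local one, so from
now on we only assume that $\ind$ is local.

\begin{rem}
As noted in \cite{Mul16}, the axioms imply \emph{Transitivity}: if
$a\ind_C B$ and $a\ind_{BC}D$, then $a\ind_C BD$. Indeed, choose
$a'\equiv_C a$ with $a'\ind_C BD$. Monotonicity gives $a'\ind_C B$ and
$a'\ind_{BC}D$. Stationarity gives first $a'\equiv_{BC}a$ and then
$a'\equiv_{BCD}a$. Now apply Invariance.
\end{rem}

\section{A Term Construction}

Fix a nonempty substructure $X\subseteq M$. By a \emph{type} we mean an orbit
$p$ of $\Aut(M)$ on $M^{k+1}$, for some $k\geq1$. There are countably many
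types. For $c=(c_1,\dots,c_k)\in M^k$ put
\[
p(c):=\begin{cases}
\{b\in M\mid cb\in p\}&\text{if this set is nonempty,}\\
\{c_1\}&\text{otherwise.}
\end{cases}
\]
In both cases $p(c)$ is a single $\equiv_c$-class, and $h(p(c))=p(h(c))$ for
all $h\in\Aut(M)$.

\begin{defi}
Take a new $k$-ary function symbol $f_p$ for each type $p\subseteq M^{k+1}$.
The set $T$ of \emph{terms} is defined recursively: every $x\in X$ is a term,
and if $s$ is a $k$-tuple of terms, then the formal expression $f_p(s)$ is a
term. Each term counts as a subterm of itself. The action of $\Aut(X)$ on $X$
extends to an action on $T$ by
\[
g\,f_p(s):=f_p(gs).
\]
\end{defi}

The set $T$ is countable and each term has finitely many subterms. So we can
list $T$ without repetitions as $t_0,t_1,\dots$, with every term coming after
its proper subterms. In particular $t_0\in X$. Put
$T_n:=\{t_0,\dots,t_{n-1}\}$, and for $n\geq 1$ define a nonempty set
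$B_n\subseteq T_n$ by
\[
B_n:=\begin{cases}
X\cap T_n&\text{if }t_n\in X,\\
\{s_1,\dots,s_k\}&\text{if }t_n=f_p(s_1,\dots,s_k).
\end{cases}
\]
We now give values to the terms. Different terms may receive the same value.

\begin{lem}\label{values}
There is a map $v\colon T\to M$ such that
\begin{enumerate}[label=\textup{\roman*)}]
\item $v(x)\equiv x$ for every tuple $x$ in $X$;
\item $v(f_p(s))\in p(v(s))$ for every term $f_p(s)$;
\item $v(t_n)\ind_{v(B_n)}v(T_n)$ for every $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $v(t_0):=t_0$, and suppose that $v$ has been defined on $T_n$. If
$t_n=f_p(s)$, pick any $b\in p(v(s))$. If $t_n\in X$, use i) to find
$h\in\Aut(M)$ agreeing with $v$ on $B_n=X\cap T_n$, and put $b:=h(t_n)$. By
Existence, choose $v(t_n)\equiv_{v(B_n)}b$ satisfying iii). This choice
preserves i) and ii).
\end{proof}

Fix such a map $v$. Condition iii) refers to the enumeration, which $\Aut(X)$
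does not respect. The next lemma turns it into a condition that refers only to
subterms.

\begin{lem}\label{order}
Let $t=f_p(s)$, and let $D\subseteq T$ be a finite set of terms, none of which
has $t$ as a subterm. Then $v(t)\ind_{v(s)}v(D)$.
\end{lem}

\begin{proof}
Say $t=t_n$, and let $D_m$ be the set of terms in $T_m$ which do not have $t$
as a subterm. As $D\subseteq D_m$ for large $m$, by Monotonicity it suffices
to show
\[
v(t)\ind_{v(s)}v(D_m)\qquad\text{for all }m\geq n.
\]
For $m=n$ this is iii), because $D_n=T_n$. Assume it holds for $m$. If $t$ is
a subterm of $t_m$, then $D_{m+1}=D_m$ and we are done. Otherwise $m>n$ and
$D_{m+1}=D_m\cup\{t_m\}$. Each member of $B_m$ is an element of $X$ or a
subterm of $t_m$, so $B_m\subseteq D_m$. Also $D_m\cup\{t\}\subseteq T_m$.
Hence iii) for $t_m$ and Monotonicity give $v(t_m)\ind_{v(D_m)}v(t)$, and by
Symmetry
\[
v(t)\ind_{v(D_m)}v(t_m).
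\]
Since $s$ lies in $D_m$, Transitivity and the induction hypothesis yield the
claim for $m+1$.
\end{proof}

Stationarity now forces substitution to preserve types.

\begin{lem}\label{invariant}
For every $g\in\Aut(X)$ and every tuple $u$ of terms, $v(u)\equiv v(gu)$.
\end{lem}

\begin{proof}
It suffices to treat tuples $u$ which have no repetitions and are closed under
subterms. We use induction on the number of entries. If $u$ lies in $X$, then
$v(u)\equiv u\equiv gu\equiv v(gu)$ by i) and homogeneity.

Otherwise let $t=f_p(s)$ be a longest term in $u$, and reorder $u$ as $wt$. No
entry of $w$ has $t$ as a subterm, so $w$ is closed under subterms, and it
contains $s$. By induction there is $h\in\Aut(M)$ with $h(v(w))=v(gw)$. Put
$c:=h(v(s))=v(gs)$. By ii), both $h(v(t))$ and $v(gt)$ belong to $p(c)$, so
$h(v(t))\equiv_c v(gt)$. Moreover,
\[
h(v(t))\ind_c v(gw)\qquad\text{and}\qquad v(gt)\ind_c v(gw).
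\]
The first relation is Lemma~\ref{order} for $t$ and $w$, moved by $h$. The
second is Lemma~\ref{order} for $gt=f_p(gs)$ and $gw$, which applies because
the action preserves the subterm relation. Stationarity gives
$h(v(t))\equiv_{v(gw)}v(gt)$, and therefore
\[
v(w)\,v(t)\;\equiv\;v(gw)\,h(v(t))\;\equiv\;v(gw)\,v(gt).\qedhere
\]
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Let $M$ be a Fra\"iss\'e structure with a (local) stationary independence
relation, and let $X$ be any structure embeddable into $M$. Then there are an
embedding $e\colon X\to M$ and an embedding of topological groups
$\Aut(X)\to\Aut(M)$, $g\mapsto\hat g$, such that $\hat g\circ e=e\circ g$ for
all $g\in\Aut(X)$.
\end{thm}

\begin{proof}
The case of empty $X$ is trivial, so we may assume that $X$ is a nonempty
substructure of $M$. Take $T$ and $v$ as above and put $N:=v(T)$. Given a
nonempty tuple $c=v(s)$ in $N$ and $b\in M$, let $p$ be the orbit of $cb$.
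Then $v(f_p(s))\equiv_c b$ by ii). By Fact~\ref{copy}, $N$ is a substructure
isomorphic to $M$, so it suffices to prove the conclusion with $N$ in place of
$M$.

By i), the restriction $e:=v|_X$ embeds $X$ into $N$. For $g\in\Aut(X)$ define
\[
\hat g(v(t)):=v(gt)\qquad(t\in T).
\]
By Lemma~\ref{invariant}, the tuples $v(u)$ and $v(gu)$ always satisfy the same
quantifier-free formulas, including equalities. So $\hat g$ is a well-defined
embedding of $N$ into itself. Since $\Aut(X)$ acts on $T$, the assignment
$g\mapsto\hat g$ preserves composition and the identity. It is therefore a
homomorphism $\Aut(X)\to\Aut(N)$, and $\hat g\circ e=e\circ g$ by definition.

The value $\hat g(v(t))$ depends only on the restriction of $g$ to the finitely
many elements of $X$ occurring in $t$, so the homomorphism is continuous.
Conversely, $g(x)=e^{-1}(\hat g(e(x)))$ for $x\in X$, so it is injective and
its inverse is continuous on the image.
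\end{proof}

\section{The Rational Urysohn Space}

We close by comparing the construction with the classical one. The rational
Urysohn space has a local stationary independence relation, in which
$A\ind_C B$ means that $d(a,b)=\min_{c\in C}\bigl(d(a,c)+d(c,b)\bigr)$ for all
$a\in A$ and $b\in B$ \cite{TZ13}. Here Lemma~\ref{order} says that
\[
d(v(t),v(r))=\min_{1\leq i\leq k}\bigl(d(v(t),v(s_i))+d(v(s_i),v(r))\bigr)
\]
whenever $t=f_p(s_1,\dots,s_k)$ is not a subterm of the term $r$. This is
Kat\v{e}tov's formula for extending a distance function from its support.
Theorem~\ref{main} then gives the countable analogue of Uspenskij's theorem:
the isometry group of any countable metric space with rational distances
embeds into that of the rational Urysohn space.

\end{document}
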